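\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\li}{\operatorname{li}}
\begin{document}
\begin{center}
{\Large\bfseries Petty's equilateral-set conjecture\\[3pt]
for absolute sums of Euclidean spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip20pt
\begin{center}
\begin{minipage}{14cm}
\textbf{Abstract.} Petty's conjecture predicts $n+1$ equidistant points
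in each real normed space of dimension $n$. We prove it for every absolute
sum of $m$ Euclidean spaces of dimension $d$, provided that $m$ is an odd
prime and $dm+1$ is a prime power. This covers all $1$-unconditional norms
in dimensions $7$, $8$, $31$, $32$, $127$, $128$, and in the corresponding
pair of dimensions for every Mersenne prime. In all large dimensions we
obtain the asymptotically sharp bound $(1-o(1))n$ for every absolute sum of
at most $n^{3/5}$ Euclidean spaces. We also show that an arbitrary
finite-dimensional space satisfies the conjecture after a large Euclidean
$\ell_p$-summand is added, where $1<p<\infty$. The main proof combines
characters of finite fields with a Borsuk--Ulam theorem. The conjecture
for general norms is not settled here.
\end{minipage}
\end{center}

\section{Introduction}

A subset of a real normed space $X$ is \emph{equilateral} when the
distance between two of its distinct points does not depend on the pair.
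We write $e(X)$ for the maximum size of such a subset. The conjecture of
Petty~\cite{Petty} is the inequality
\begin{equation}\label{eq:petty}
 e(X)\geq\dim X+1
\end{equation}
for all finite-dimensional $X$. Euclidean spaces give equality.

The inequality is elementary in dimensions one and two. Dimension three is
due to Petty~\cite{Petty} and dimension four to Makeev~\cite{Makeev}.
Dimension five was settled by Yang~\cite{Yang} and, as reported there,
independently by Chalmers. For general $n$, Swanepoel and
Villa~\cite{SwanepoelVilla} proved $e(X)\geq\exp(c\sqrt{\log n})$.
The full inequality~\eqref{eq:petty} is known near
$\ell_2^n$~\cite{Brass,Dekster} and near
$\ell_\infty^n$~\cite{SwanepoelVilla}. Kobos~\cite{Kobos} proved it for
permutation-invariant norms, Musielak--Orlicz spaces and hyperplanes of
$\ell_\infty^{n+1}$. Lin~\cite{Lin} proved it for the $\ell_1$-sum of two
Euclidean spaces when one summand has dimension at most $27$, and in some
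further cases, leaving the general sum open.

We study norms which depend in an arbitrary way on several Euclidean
lengths. A norm on $\R^{n_1}\oplus\cdots\oplus\R^{n_r}$ has
\emph{block type} $(n_1,\ldots,n_r)$ if
\begin{equation}\label{eq:type}
 \|(x_1,\ldots,x_r)\|=\nu(|x_1|,\ldots,|x_r|),
\end{equation}
where $|\cdot|$ is the Euclidean norm and $\nu$ is a norm on $\R^r$ which
is invariant under changes of sign of the coordinates. The space is then
an \emph{absolute sum} of $r$ Euclidean spaces. Block type $(1,\ldots,1)$
describes the $1$-unconditional norms on $\R^r$, and block type
$(2,\ldots,2)$ describes the $1$-unconditional norms on $\C^r$.
We assume no smoothness of $\nu$ and no symmetry between its coordinates.

\begin{theorem}\label{thm:exact}
Let $m$ be an odd prime and $d$ a positive integer such that $dm+1$ is a
prime power. Every norm of block type $(d,\ldots,d)$ on $\R^{dm}$ admits
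$dm+1$ equidistant points. Every norm of block type $(d,\ldots,d,1)$ on
$\R^{dm+1}$ admits $dm+2$ equidistant points.
\end{theorem}

By Dirichlet's theorem, each odd prime $m$ occurs with infinitely many
$d$. The cases $d=1$ and $d=2$ give the following statement.

\begin{corollary}\label{cor:unconditional}
Petty's conjecture holds for
\begin{enumerate}[label=\textup{(\roman*)}]
\item all $1$-unconditional norms on $\R^m$ and on $\R^{m+1}$, whenever
$m=2^k-1$ is prime;
\item all $1$-unconditional norms on $\C^m\cong\R^{2m}$, whenever $m$ is
an odd prime and $2m+1$ is a prime power.
\end{enumerate}
\end{corollary}

The real dimensions above five in~(i) begin with $7,8,31,32,127,128$.
Those in~(ii) begin with $6,10,22,26,46$. The arithmetic hypotheses can be
removed at the cost of a factor $1-o(1)$, if there are not too many blocks.

\begin{theorem}\label{thm:asymptotic}
For every $\varepsilon>0$ there is $n(\varepsilon)$ with the following
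property. If $n\geq n(\varepsilon)$ and $X$ is an $n$-dimensional absolute
sum of at most $n^{3/5}$ Euclidean spaces, of arbitrary dimensions, then
\[
 e(X)\geq(1-\varepsilon)n.
\]
\end{theorem}

The Euclidean norm has every block type. Hence
Theorem~\ref{thm:exact} is sharp, and so is the leading constant in
Theorem~\ref{thm:asymptotic}. In the latter theorem, a simplex in the
largest summand guarantees only about $n^{2/5}$ points.

Our last result allows one summand to be an arbitrary normed space.

\begin{theorem}\label{thm:stable}
For every $k\geq1$ and $1<p<\infty$ there is $M(k,p)$ such that
\[
 e\bigl(Y\oplus_p\ell_2^M\bigr)\geq k+M+1
\]
for every $k$-dimensional normed space $Y$ and every $M\geq M(k,p)$.
\end{theorem}

These results fall short of the full conjecture, and they give no new
bound for a norm without symmetry. Symmetry enters as follows. An
equilateral set of $q$ points is defined by $\binom q2-1$ equations. For
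$q\geq4$ the number $\binom q2$ is not a prime power, so no group of prime
power order permutes the edges transitively. The usual Borsuk--Ulam
argument for equalizing a family of functions is therefore unavailable.

We remove this difficulty in two stages. First, we label $q=dm+1$ points
by the field $\F_q$ and use additive characters as coordinates. The block
symmetries of the norm then reduce the $\binom q2$ distances to $m$
numbers, indexed by a cyclic quotient $\Gamma$ of $\F_q^*$. Second, we let
each block choose its own weight and its own element of $\Gamma$.
The space of these choices is a join, and is highly connected.
The group $\Gamma$ acts on it and permutes the $m$ distances transitively.
This action need not come from isometries of the norm. Since $|\Gamma|$
is prime, Dold's theorem equalizes the distances, and it requires exactly
the $m$ blocks that we have.

The ingredients are classical. The character configurations are those of
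simplex codes and cyclotomic association schemes. Equalization by a cyclic
group of prime order follows B\'ar\'any, Shlosman and Sz\H ucs~\cite{BSS}
and Alon~\cite{Alon}. Yang~\cite{Yang} also uses a cyclic relabeling
action, on a bordism of equilateral configurations.
Theorem~\ref{thm:asymptotic} needs primes $q$ for which $q-1$ has a large
prime factor, and we obtain them by the argument of
Goldfeld~\cite{Goldfeld} and Motohashi~\cite{Motohashi}.
Theorem~\ref{thm:stable} combines orthogonal regular simplices, in the
spirit of~\cite{Lin}, with a degree argument. Related fixed-point arguments
for prescribing distances appear in~\cite{Brass,Dekster,Shkarin}.

Section~\ref{sec:preliminaries} contains the topological and arithmetic
tools. Section~\ref{sec:configurations} constructs the two families of
configurations. Section~\ref{sec:proof} proves the three theorems.

\section{Preliminaries}\label{sec:preliminaries}

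Dimensions are always real dimensions. The space $Y\oplus_pZ$ is
$Y\times Z$ with the norm $(\|y\|^p+\|z\|^p)^{1/p}$.

\subsection{Joins and equivariant maps}\

We state the form of the Borsuk--Ulam theorem which will equalize the
distances.

Let $\Gamma$ be a cyclic group of order $m\geq3$. Its $m$-fold join
$J(\Gamma)$ consists of the pairs
\[
 (t,\gamma)\in[0,1]^m\times\Gamma^m,\qquad t_1+\cdots+t_m=1,
\]
where $(t,\gamma)$ and $(t,\gamma')$ are identified if
$\gamma_l=\gamma'_l$ for every $l$ with $t_l>0$. The group acts by
$g\cdot(t,\gamma)=(t,(g\gamma_1,\ldots,g\gamma_m))$.
As a join of $m$ nonempty finite sets, $J(\Gamma)$ is
$(m-2)$-connected~\cite[Chapter~4]{Matousek}.

The next lemma is Dold's theorem~\cite{Dold} for spherical targets; see
also~\cite[Theorem~6.2.6]{Matousek}.

\begin{lemma}[Dold's theorem]\label{lem:dold}
Let a nontrivial finite group act on a $k$-connected simplicial complex
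$J$, and let it act freely and orthogonally on the sphere $S^k$. Then
there is no continuous equivariant map $J\to S^k$.
\end{lemma}

\begin{lemma}\label{lem:equalize}
Let $\Gamma$ have odd prime order $m$, and let $f:J(\Gamma)\to\R$ be
continuous. Then $f$ is constant on some orbit of $\Gamma$.
\end{lemma}

\begin{proof}
Let $W\subset\R^\Gamma$ be the subspace of vectors with coordinate sum
zero, with the action $(g\cdot z)_c=z_{cg}$. Every nonidentity element
generates $\Gamma$, so a vector fixed by it is constant. The action on the
unit sphere $S^{m-2}$ of $W$ is therefore free. Define
\[
 F(\xi)_c=f(c\cdot\xi)-\frac1m\sum_{g\in\Gamma}f(g\cdot\xi),
 \qquad c\in\Gamma.
\]
This is a continuous equivariant map $J(\Gamma)\to W$. If it had no zero,
then $F/|F|$ would contradict Lemma~\ref{lem:dold}. The orbit of a zero
has the required property.
\end{proof}

\subsection{Large prime factors of shifted primes}\

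We find the primes needed for Theorem~\ref{thm:asymptotic}. The argument
is that of~\cite{Goldfeld,Motohashi}. We include it because we need the
prime to lie in a prescribed interval.

Write $\pi(z;l)$ for the number of primes $q\leq z$ with
$q\equiv1\pmod l$. Let $\varphi$ and $\Lambda$ be the Euler and
von~Mangoldt functions. The Bombieri--Vinogradov
theorem~\cite[Chapter~28]{Davenport} gives a constant $B$ such that
\begin{equation}\label{eq:bv}
 \sum_{l\leq x^{1/2}(\log x)^{-B}}\ \max_{2\leq z\leq x}
 \Bigl|\pi(z;l)-\frac{\li z}{\varphi(l)}\Bigr|
 =O\Bigl(\frac{x}{\log^2x}\Bigr).
\end{equation}
The Brun--Titchmarsh inequality~\cite[Theorem~2]{MontgomeryVaughan} states
that
\begin{equation}\label{eq:bt}
 \pi(z+y;l)-\pi(z;l)\leq\frac{2y}{\varphi(l)\log(y/l)},
 \qquad z>0,\quad y>l.
\end{equation}

\begin{lemma}\label{lem:primes}
Fix $0<a<b\leq1$ and put $\theta=0.605$. For all sufficiently large $x$
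there is a prime $q\in(ax,bx]$ such that $q-1$ has a prime factor greater
than $x^\theta$.
\end{lemma}

\begin{proof}
Set $y=(b-a)x$, $L=x^{1/2}(\log x)^{-B}$ and
$P(l)=\pi(bx;l)-\pi(ax;l)$. The identity
$\log(q-1)=\sum_{l\mid q-1}\Lambda(l)$ and the prime number theorem give
\begin{equation}\label{eq:total}
 \sum_{l\leq x}\Lambda(l)P(l)
 =\sum_{\substack{ax<q\leq bx\\q\ \mathrm{prime}}}\log(q-1)=y+o(x).
\end{equation}
We estimate three parts of the left side. Mertens' estimate gives
$\sum_{l\leq L}\Lambda(l)/\varphi(l)=\log L+O(1)$. Hence,
by~\eqref{eq:bv}, the terms with $l\leq L$ contribute $y/2+o(x)$.

Next, $P(l)\leq x/l$, and there are $O(\sqrt z)$ prime powers up to $z$
with exponent at least two. Those exceeding $L$ contribute
$O(xL^{-1/2}\log x)=o(x)$.

Finally, by~\eqref{eq:bt}, Mertens' estimate and partial summation, the
primes $l\in(L,x^\theta]$ contribute at most
\[
 2y\sum_{\substack{L<l\leq x^\theta\\l\ \mathrm{prime}}}
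 \frac{\log l}{(l-1)\log(y/l)}
 =2y\int_{1/2}^{\theta}\frac{du}{1-u}+o(x)
 =2y\log\frac{1}{0.79}+o(x).
\]
Since $2\log(1/0.79)<0.48$, the three parts total at most $0.98y+o(x)$.
By~\eqref{eq:total}, some prime $l>x^\theta$ has $P(l)>0$.
\end{proof}

\subsection{Degree and differentiability}\

We record the facts used for Theorem~\ref{thm:stable}.

Let $\Omega\subset\R^N$ be bounded and open. Call a continuous map
$\Phi:\overline\Omega\to\R^N$ \emph{essential} if it has no zero on
$\partial\Omega$ and its Brouwer degree at zero is nonzero. The following
properties are standard~\cite[Chapter~1]{Deimling}.

\begin{lemma}\label{lem:degree}
An essential map has a zero. A homotopy with no zero on the boundary
preserves essentiality. In particular, every continuous map sufficiently
close in the uniform norm to an essential map is essential. The Cartesian
product of two essential maps is essential.
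\end{lemma}

A norm is differentiable almost everywhere
\cite[Theorem~25.5]{Rockafellar}, and hence, by homogeneity, at some unit
vector $v$. Its derivative $f$ at $v$ satisfies $f(v)=1$ and
\begin{equation}\label{eq:derivative}
 \|Rv-y\|-R\longrightarrow-f(y),\qquad R\to\infty,
\end{equation}
uniformly for $y$ in bounded sets.

\section{Character configurations and separated scales}
\label{sec:configurations}

We first construct configurations of $dm+1$ points with at most $m$
distances. We then construct configurations in an arbitrary norm whose
distances can be varied independently.

\subsection{Configurations indexed by a finite field}\

Let $m$ and $d$ be as in Theorem~\ref{thm:exact}, and put $q=dm+1$.
Let $H$ be the subgroup of order $d$ in the cyclic group $\F_q^*$, and set
\[
 \Gamma=\F_q^*/H.
\]
This group is cyclic of order $m$. We have $-1\in H$. Indeed, $-1=1$ if
$q$ is even. If $q$ is odd, then $d$ is even because $m$ is odd, so $H$
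contains the unique element of order two.

\begin{lemma}\label{lem:block}
There are vectors $u(a)\in\R^d$, $a\in\F_q$, and a function
$w:\Gamma\to[0,\infty)$, not identically zero, such that
\[
 |u(a)|=\sqrt d,\qquad \sum_{a\in\F_q}u(a)=0,\qquad
 |u(a)-u(b)|=w\bigl((a-b)H\bigr)\quad\text{for }a\ne b.
\]
\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\chi:\F_q\to\C^*$ and set
\[
 u(a)=\bigl(\chi(ha)\bigr)_{h\in H},\qquad
 V=\bigl\{z\in\C^H:z_{-h}=\overline{z_h}\text{ for all }h\in H\bigr\}.
\]
Then $u(a)\in V$. If $q$ is even, $V=\R^H$. If $q$ is odd, the coordinates
form $d/2$ conjugate pairs. In both cases $V$ is a real Euclidean space of
dimension $d$, and we identify it isometrically with $\R^d$.

Every coordinate of $u(a)$ has modulus one. Each map $a\mapsto\chi(ha)$ is
a nontrivial character and has sum zero. This proves the first two
identities. Moreover,
\[
 |u(a)-u(b)|^2=\sum_{h\in H}\bigl|\chi\bigl(h(a-b)\bigr)-1\bigr|^2,
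\]
which depends only on the coset $(a-b)H$. This defines $w$. Nonzero
vectors with sum zero cannot all coincide, so $w$ is not identically zero.
\end{proof}

Now fix a norm of block type $(d,\ldots,d)$ on $(\R^d)^m$, written as
in~\eqref{eq:type}, and define
\begin{equation}\label{eq:test}
 f(t,\gamma)=\nu\bigl(t_1w(\gamma_1),\ldots,t_mw(\gamma_m)\bigr).
\end{equation}
The right side does not depend on $\gamma_l$ when $t_l=0$. Thus $f$ is a
continuous function on $J(\Gamma)$.

\begin{lemma}\label{lem:configuration}
For every $\xi\in J(\Gamma)$ there are points $x_a\in(\R^d)^m$,
$a\in\F_q$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|x_a-x_b\|=f(c\cdot\xi)$ for $a\ne b$, where $c=(a-b)H$;
\item $\sum_ax_a=0$, and every $x_a$ is nonzero;
\item for each $l$, the Euclidean length of the $l$th block of $x_a$ does
not depend on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
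Write $\xi=(t,\gamma)$, choose a representative $g_l\in\F_q^*$ of each
$\gamma_l$, and put
\[
 x_a=\bigl(t_1u(g_1a),\ldots,t_mu(g_ma)\bigr).
\]
By Lemma~\ref{lem:block}, the $l$th block of $x_a-x_b$ has length
$t_lw(c\gamma_l)$. This gives~(i). The $l$th block of $x_a$ has length
$t_l\sqrt d$. This gives~(iii), and shows that $x_a\ne0$ because some
$t_l$ is positive. Finally, $a\mapsto g_la$ permutes $\F_q$, so the sum of
the $x_a$ vanishes in every block.
\end{proof}

\subsection{Configurations with separated scales}\

We add points one at a time, each much farther away than the preceding
ones, and keep a nonzero degree throughout.

\begin{lemma}\label{lem:scales}
Let $Y$ be a normed space of dimension $k\geq1$, let $1<p<\infty$, and put
$r_0=0$. There are positive integers $r_1,\ldots,r_k$, a bounded open set
$\Omega\subset\R^{k(k+1)/2}$ and continuous maps
$y_0,\ldots,y_k:\overline\Omega\to Y$ such that
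\begin{equation}\label{eq:residual}
 \Phi=\Bigl(\|y_i-y_j\|-(r_i+r_j)^{1/p}\Bigr)_{0\leq i<j\leq k}
\end{equation}
is essential.
\end{lemma}

\begin{proof}
For $k=1$, take a unit vector $v$ and set $r_1=1$, $\Omega=(0,2)$,
$y_0(\xi)=0$ and $y_1(\xi)=\xi v$. Then $\Phi(\xi)=\xi-1$ is essential.

Let $k\geq2$, and choose $v$ and $f$ as in~\eqref{eq:derivative}.
Induction applied to $\ker f$ gives $r_1,\ldots,r_{k-1}$, a set $\Omega'$,
maps $y'_0,\ldots,y'_{k-1}$ into $\ker f$, and an essential map $\Phi'$.
Set $\Omega=\Omega'\times(-1,1)^k$, with coordinates
$(\xi,s_0,\ldots,s_{k-1})$. For a positive integer $r_k$ put
$R=r_k^{1/p}$ and
\[
 y_i(\xi,s)=y'_i(\xi)+s_iv\quad(0\leq i<k),\qquad y_k(\xi,s)=Rv.
\]
The coordinates of~\eqref{eq:residual} with $j<k$ form a map $G(\xi,s)$
which is independent of $R$ and satisfies $G(\xi,0)=\Phi'(\xi)$.
Since $p>1$, we have $(R^p+r_i)^{1/p}-R\to0$ as $R\to\infty$. Also
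$f(y_i)=s_i$ for $i<k$. By~\eqref{eq:derivative}, $\Phi$ converges
uniformly on $\overline\Omega$, as $r_k\to\infty$, to
\[
 \Psi(\xi,s)=\bigl(G(\xi,s),-s\bigr).
\]

Consider the homotopy $(G(\xi,\tau s),-s)$, $0\leq\tau\leq1$. At a zero we
have $s=0$ and $\Phi'(\xi)=0$, so no zero lies on $\partial\Omega$.
For $\tau=0$ the map is a product of essential maps.
Lemma~\ref{lem:degree} shows first that $\Psi$ is essential, and then that
$\Phi$ is essential for all large $r_k$.
\end{proof}

The next lemma replaces each point of such a configuration by a regular
Euclidean simplex. For positive integers $a,b$ define
\begin{equation}\label{eq:rho}
 \rho(a,b)=
 \Bigl[1-\Bigl(1-\frac1{2a}-\frac1{2b}\Bigr)^{p/2}\Bigr]^{1/p}.
\end{equation}

\begin{lemma}\label{lem:clusters}
Let $n_0,\ldots,n_k$ be positive integers and $M=\sum_i(n_i-1)$. Suppose
that $z_0,\ldots,z_k\in Y$ satisfy $\|z_i-z_j\|=\rho(n_i,n_j)$ for
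$i\ne j$. Then $Y\oplus_p\ell_2^M$ contains $k+M+1$ equidistant points.
\end{lemma}

\begin{proof}
Split $\ell_2^M$ into orthogonal subspaces of dimensions $n_i-1$. In the
$i$th subspace take a regular simplex $v_{i,1},\ldots,v_{i,n_i}$ with unit
edges and centroid zero. Then $|v_{i,a}|^2=\frac12(1-\frac1{n_i})$, so
\[
 |v_{i,a}-v_{j,b}|^2=1-\frac1{2n_i}-\frac1{2n_j},\qquad i\ne j.
\]
Consider the $\sum_in_i=k+M+1$ points $(z_i,v_{i,a})$. Two of them with
the same first index are at distance one by construction. Two with
different first indices are at distance one by~\eqref{eq:rho}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Theorem~\ref{thm:exact} follows from the character configurations, and
Theorem~\ref{thm:asymptotic} follows from it by passing to a subspace.
The configurations with separated scales give Theorem~\ref{thm:stable}.

\subsection{Absolute sums}\

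We equalize the $m$ distances, and then choose $m$ and $d$ to fit a given
block type.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We treat the two block types in turn.

\textbf{Step 1.} Find $q=dm+1$ points for block type $(d,\ldots,d)$.

Apply Lemma~\ref{lem:equalize} to the function~\eqref{eq:test}. We obtain
$\xi\in J(\Gamma)$ and $\lambda\geq0$ with $f(c\cdot\xi)=\lambda$ for all
$c\in\Gamma$. The points of Lemma~\ref{lem:configuration} then satisfy
\[
 \|x_a-x_b\|=\lambda,\qquad a,b\in\F_q,\quad a\ne b.
\]
They are nonzero and have sum zero, so they do not all coincide. Hence
$\lambda>0$, and they form an equilateral set of $q$ points.

\textbf{Step 2.} Add one point for block type $(d,\ldots,d,1)$.

Apply Step 1 in the hyperplane where the last coordinate is zero. Since
$x_0=q^{-1}\sum_a(x_0-x_a)$, the triangle inequality gives
\[
 \|(x_0,0)\|\leq\frac{q-1}{q}\,\lambda<\lambda.
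\]
The function $h\mapsto\|(x_0,h)\|$ is continuous and unbounded on
$[0,\infty)$, so it equals $\lambda$ at some $h>0$. By
Lemma~\ref{lem:configuration}(iii) and~\eqref{eq:type},
$\|(x_a,h)\|=\lambda$ for every $a$. Thus $(0,-h)$ is at distance
$\lambda$ from all $q$ points $(x_a,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
We may assume $\varepsilon<1$. Let $X$ have block type
$(n_1,\ldots,n_r)$, where $\sum_in_i=n$ and $r\leq n^{3/5}$.
For large $n$, Lemma~\ref{lem:primes} gives primes $q$ and $m$ such that
\[
 (1-\varepsilon)n<q\leq(1-\varepsilon/2)n,\qquad
 m\mid q-1,\qquad m>n^{0.605}.
\]
In particular $m$ is odd. Put $d=(q-1)/m$, so that $d\leq n^{0.395}$.

The $i$th summand contains $\lfloor n_i/d\rfloor$ mutually orthogonal
subspaces of dimension $d$. Once $n^{0.995}\leq\varepsilon n/2$, their
total number satisfies
\[
 \sum_{i=1}^r\Bigl\lfloor\frac{n_i}{d}\Bigr\rfloor
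 \geq\frac{n-rd}{d}\geq\frac{n-n^{0.995}}{d}\geq\frac{q-1}{d}=m.
\]
Choose $m$ of these subspaces and let $X'$ be their direct sum.
For $x\in X'$, the lengths of its $m$ components determine, by
orthogonality, the lengths of its components in the $r$ original summands.
They therefore determine $\|x\|$. Thus $X'$ has block type
$(d,\ldots,d)$, and Theorem~\ref{thm:exact} gives
\[
 e(X)\geq e(X')\geq q>(1-\varepsilon)n.
\]
All the conditions imposed on $n$ depend only on $\varepsilon$.
\end{proof}

\subsection{Euclidean stabilization}\

We adjust the distances in Lemma~\ref{lem:scales} to those required by
Lemma~\ref{lem:clusters}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We first work near one norm and then use compactness.

\textbf{Step 1.} Find a threshold valid in a neighborhood of $Y$.

Identify $Y$ with $\R^k$, and give the set of norms on $\R^k$ the topology
of uniform convergence on bounded sets. Take $r_i$, $\Omega$ and $y_i$
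from Lemma~\ref{lem:scales}. Let $A$ be a common multiple of
$r_1,\ldots,r_k$. Set $n_i=A/r_i$ for $1\leq i\leq k$, and let $n_0$ be any
integer with $n_0\geq A^2$. Then $A/n_i=r_i$ for $i\geq1$, while
$|A/n_0-r_0|\leq1/A$. Expanding~\eqref{eq:rho} gives
\[
 (4A/p)^{1/p}\rho(n_i,n_j)\longrightarrow(r_i+r_j)^{1/p},
 \qquad A\to\infty,
\]
uniformly in the choice of $n_0$. By Lemma~\ref{lem:degree}, we can fix
$A$ and a neighborhood $\mathcal U$ of the norm of $Y$ such that
\[
 \Bigl(\|y_i-y_j\|'-(4A/p)^{1/p}\rho(n_i,n_j)\Bigr)_{i<j}
\]
has a zero in $\Omega$ for every $\|\cdot\|'\in\mathcal U$ and every
$n_0\geq A^2$. At this zero, the points $z_i=(4A/p)^{-1/p}y_i$ satisfy the
hypothesis of Lemma~\ref{lem:clusters}. As $n_0$ varies,
$M=\sum_i(n_i-1)$ takes every sufficiently large integer value. The
asserted bound therefore holds throughout $\mathcal U$, with a common
threshold for $M$.

\textbf{Step 2.} Remove the dependence on $Y$.

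By John's theorem, every $k$-dimensional normed space is isometric to
$\R^k$ with a norm satisfying $|x|\leq\|x\|\leq\sqrt k\,|x|$. These norms
form a compact set by the Arzel\`a--Ascoli theorem. Finitely many of the
neighborhoods from Step 1 cover it. The largest of their thresholds is the
required $M(k,p)$.
\end{proof}

\begin{remark}\label{rem:limitation}
The primality of $m$ is used only in Lemma~\ref{lem:equalize}. For
composite $m$ the action on the target sphere is not free, and our
argument gives no conclusion. If Corollary~\ref{cor:unconditional}(i) held
for every $m=2^k-1$, then restriction to a coordinate subspace would give
$e(X)>n/2$ for all $1$-unconditional norms on $\R^n$. We have not proved
this.

The exponent $3/5$ in Theorem~\ref{thm:asymptotic} comes only from
Lemma~\ref{lem:primes}. For example, the Hardy--Littlewood conjecture for
the prime pairs $m$, $2m+1$ would allow $d=2$. It would then give
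$e(X)\geq(1-o(1))\dim X$ for all $1$-unconditional norms on $\C^r$, as
$r\to\infty$. For a norm without block symmetries,
Lemma~\ref{lem:configuration}(i) fails, and the method does not apply.
\end{remark}

\end{document}
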